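\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\Me}{\boldsymbol{\mathrm{M}}}
\newcommand{\dH}{\dim_{\mathrm{H}}}
\newcommand{\ldH}{\underline{\dim}_{\mathrm{H}}}
\newcommand{\scalprod}[2]{\langle{#1},{#2}\rangle}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}

\title{A short proof of the dimension estimate\\ for vectorial measures with restricted spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Stolyarov's lower bound for the Hausdorff dimension of Fourier
constrained measures. Tangent measures are replaced by one explicit test function and an
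absorption inequality for a maximal function.
\end{abstract}

\section{Introduction}\label{S1}

Fix natural numbers~$d$ and~$l$. As in~\cite{Stolyarov}, a measure is always non-negative, and a
$\Co^l$-valued sigma-additive Borel set function is called a charge. The charges~$\mu$ on~$\R^d$
with~$\|\mu\| = |\mu|(\R^d) < \infty$ form the space~$\Me(\R^d,\Co^l)$. We write
\begin{equation}
\hat{\mu}(\xi) = \mathcal{F}[\mu](\xi) = \int_{\R^d} e^{-2\pi i\scalprod{\xi}{y}}\,d\mu(y)
\end{equation}
for the Fourier transform, $\Sw$ for the Schwartz class, $B_r(x)$ for the closed ball,
and~$u\cdot v = \sum_j u_jv_j$ for the \emph{bilinear} product on~$\Co^l$. The sign~$\lesssim$
hides a multiplicative constant.

Consider a smooth map~$\Omega$ from~$S^{d-1}$ to the Grassmannian of complex subspaces of~$\Co^l$
of some fixed dimension, and extend it by~$\Omega(\xi) = \Omega(\xi/|\xi|)$. Put
\begin{align}
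\BV^\Omega &= \{\mu\in\Me(\R^d,\Co^l)\mid \hat{\mu}(\xi)\in\Omega(\xi)\ \hbox{ for all }\xi\ne 0\},\\
\Omega^{-1}(a) &= \{\zeta\in S^{d-1}\mid a\in\Omega(\zeta)\},\qquad a\in\Co^l.
\end{align}
The lower Hausdorff dimension~$\ldH\mu$ is the infimum of~$\dH E$ over the Borel sets~$E$
with~$\mu(E)\ne 0$. Our aim is to reprove the main result of~\cite{Stolyarov}.

\begin{Th}[Stolyarov]\label{Main}
Let~$k\in\{0,1,\ldots,d\}$. Suppose that every non-zero~$a\in\Co^l$ admits a $k$-dimensional
subspace~$L_a\subset\R^d$ with\footnote{The arXiv statement of this theorem has~$a\in S^{d-1}$.
This is a misprint: the proof given there uses non-zero vectors~$a\in\Co^l$.}
\begin{equation}\label{Antisymmetry}
\Omega^{-1}(a)\cap(-\Omega^{-1}(a))\cap L_a = \varnothing.
\end{equation}
Then every non-zero~$\mu\in\BV^\Omega$ satisfies~$\ldH\mu\geq k$.
\end{Th}

Roginskaya and Wojciechowski~\cite{RW} posed the problem and treated~$k=1$. For~$k=d$,
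condition~\eqref{Antisymmetry} is Janson's antisymmetry~\cite{Janson}, and the result is a
consequence of Uchiyama's theorem~\cite{Uchiyama}. A partial result for~$k=2$ is in~\cite{AW}. For
PDE constraints with trivial $k$-wave cone, Arroyo-Rabasa, De~Philippis, Hirsch, and
Rindler~\cite{ADHR} used blow-ups and singular integrals to obtain the finer
conclusion~$|\mu|\ll\mathcal{H}^k$, which our method does not reach. An elementary argument for
first order systems is given in~\cite{AR}.

The only proof of the general case known to us is that of~\cite{Stolyarov}. Most of it is devoted
to selecting scales along which~$\mu$ blows up to a tempered tangent measure of controlled local
dimension. A Harnack inequality for the heat equation is then applied to that tangent measure.
Ayoush~\cite{Ayoush} obtains further estimates by changing the second part and keeping the first.

We take no blow-up limits and select no scales. Apart from basic properties of the Fourier
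transform, the only tool is the Besicovitch differentiation theorem, in the following form
(see~\cite[Remark~2.15(3)]{Mattila}). Let~$\theta = d\mu/d|\mu|$. Then $|\mu|$-almost every~$x$
is a \emph{Lebesgue point} of~$\mu$, by which we mean that~$x\in\supp\mu$, $|\theta(x)|=1$, and
\begin{equation}\label{Lebesgue}
\int_{B_t(x)}|\theta(y)-\theta(x)|\,d|\mu|(y) = o\big(|\mu|(B_t(x))\big),\qquad t\to 0.
\end{equation}

The proof has two steps. The first one says that a suitable test function forces a growth bound
at a Lebesgue point. It does not involve the Fourier transform.

\begin{Th}\label{Growth}
Let~$0<\alpha<k$\textup, let~$x$ be a Lebesgue point of~$\mu\in\Me(\R^d,\Co^l)$\textup, and
let~$a=\theta(x)$. Suppose there is a constant~$C_0$ such that for every~$\delta\in(0,1)$
some~$G\in\Sw(\R^d,\Co^l)$ satisfies
\begin{gather}
\Real\big(G(y)\cdot a\big)\geq \chi_{B_\delta(0)}(y) - C_0\delta^k(1+|y|)^{-k},
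\qquad y\in\R^d,\label{Bump}\\
\sup_{r>0}\ r^{-\alpha}\Big|\int_{\R^d}G\Big(\frac{x-y}{r}\Big)\cdot d\mu(y)\Big|<\infty.
\label{Cancellation}
\end{gather}
Then~$\sup_{r>0}r^{-\alpha}|\mu|(B_r(x))<\infty$.
\end{Th}

The second step supplies the test function. It does not involve measures.

\begin{Th}\label{TestFunction}
Let~$k\geq 1$\textup, and let~\eqref{Antisymmetry} hold for a vector~$a$ and a $k$-dimensional
subspace~$L_a$. There is a constant~$C_0$ such that for every~$\delta\in(0,1)$
some~$G\in\Sw(\R^d,\Co^l)$ satisfies~\eqref{Bump} and
\begin{equation}\label{Annihilation}
\hat{G}(\xi)\cdot v = 0\qquad\hbox{for all }\xi\ne 0\hbox{ and }v\in\Omega(\xi).
\end{equation}
\end{Th}

\begin{proof}[Derivation of Theorem~\ref{Main} from Theorems~\ref{Growth} and~\ref{TestFunction}]
We may assume~$k\geq1$. Fix~$\alpha\in(0,k)$ and a Lebesgue point~$x$ of~$\mu$. Let~$G$ be any of
the functions that Theorem~\ref{TestFunction} provides for~$a=\theta(x)$. By Fourier inversion,
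Fubini's theorem, and~\eqref{Annihilation},
\begin{equation}\label{Zero}
\int_{\R^d}G\Big(\frac{x-y}{r}\Big)\cdot d\mu(y)
= r^d\int_{\R^d}\hat{G}(r\xi)\cdot\hat{\mu}(\xi)\,e^{2\pi i\scalprod{\xi}{x}}\,d\xi = 0,
\qquad r>0.
\end{equation}
So Theorem~\ref{Growth} applies, and $|\mu|$-almost every point belongs to one of the sets
\begin{equation}
E_n = \{x\in\R^d\mid |\mu|(B_r(x))\leq nr^\alpha\ \hbox{ for all }r\in(0,1/n)\}.
\end{equation}
Let~$E$ be a Borel set with~$\dH E<\alpha$. Then~$E\cap E_n$ can be covered by
balls~$B_{r_j}(x_j)$ with~$x_j\in E_n$ and~$\sum_j r_j^\alpha$ arbitrarily small, so it is
$|\mu|$-null. Hence~$|\mu|(E)=0$. Thus~$\ldH\mu\geq\alpha$ for every~$\alpha<k$.
\end{proof}

\begin{Rem}\label{Local}
The argument also gives the extensions mentioned in~\textup{\cite{Stolyarov}}.
Theorem~\textup{\ref{Main}} remains true for a charge~$\mu$ of locally finite variation in each of
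the following cases\textup:
\begin{enumerate}
\item[\textup{1)}] $\mu$ is a tempered distribution\textup,
and~$\pi_{\Omega(\xi)^\perp}\hat{\mu}=0$ on~$\R^d\setminus\{0\}$\textup, where~$\pi$ denotes the
orthogonal projection\textup;
\item[\textup{2)}] $A(\partial)\mu=0$ and~$\Omega(\xi)=\ker A(\xi)$\textup, where~$A$ is a matrix
of homogeneous polynomials of a common degree~$N$ \textup(its rank need not be constant\textup).
\end{enumerate}
\end{Rem}

Several ingredients are borrowed. Freezing the direction of~$\mu$ at a Lebesgue point and then
using the positivity of~$|\mu|$ is the starting point of~\cite{DR,ADHR,Stolyarov}. Radially
decreasing weights are used at such points in~\cite{Dobronravov}. The fact that a slab
around~$L_a$ meets the cone over~$\Omega^{-1}(a)\cap(-\Omega^{-1}(a))$ in a bounded set underlies
Section~3 of~\cite{Stolyarov}; compare~\cite{RW,AWMicrolocal}. The absorption is a variant of
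Campanato's iteration in elliptic regularity, see~\cite[Chapter~III]{Giaquinta}. Our contribution
is to encode the Fourier constraint in the pointwise inequality~\eqref{Bump}, which can be
integrated against~$|\mu|$ itself at every scale.

Section~\ref{S2} contains the proof of Theorem~\ref{Growth}. Section~\ref{S3} contains the proof
of Theorem~\ref{TestFunction}, followed by that of Remark~\ref{Local}.

\section{Maximal function considerations}\label{S2}

\begin{proof}[Proof of Theorem~\ref{Growth}]
For a finite measure~$\lambda$ and~$s>0$, put
\begin{equation}
M_s[\lambda] = \sup_{t\geq s}\,t^{-\alpha}\lambda(B_t(x)).
\end{equation}
This quantity is finite and non-increasing in~$s$. Let~$w_r(y) = (1+|x-y|/r)^{-k}$. By Fubini's
theorem, for~$r\geq s$,
\begin{equation}\label{Tail}
\int_{\R^d}w_r\,d\lambda = k\int_1^\infty\lambda\big(B_{(t-1)r}(x)\big)\frac{dt}{t^{k+1}}
\leq k\int_1^\infty (tr)^\alpha M_s[\lambda]\frac{dt}{t^{k+1}}
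= \frac{k}{k-\alpha}\,r^\alpha M_s[\lambda].
\end{equation}

Fix~$\delta$ so small that~$\frac{k}{k-\alpha}C_0\delta^{k-\alpha}\leq\frac12$, and fix the
corresponding~$G$. Write~$G_r(y)=G((x-y)/r)$; since~$G$ is a Schwartz function,
$|G_r|\lesssim w_r$. Consider the measures~$\sigma=|\mu|$ and~$\tau=|\theta-a|\,\sigma$. We
evaluate~\eqref{Bump} at~$(x-y)/r$, integrate against~$d\sigma(y)$, and
use~$a\,d\sigma = d\mu+(a-\theta)\,d\sigma$. For~$r\geq s$ this gives
\begin{align*}
\sigma(B_{\delta r}(x))
&\leq C_0\delta^k\int w_r\,d\sigma + \Big|\int G_r\cdot d\mu\Big| + \int|G_r|\,d\tau\\
&\leq (\delta r)^\alpha\Big(\tfrac12M_s[\sigma] + C_1 + C_1M_s[\tau]\Big),
\end{align*}
where the second line follows from~\eqref{Tail} and~\eqref{Cancellation}, and~$C_1>0$ depends on
neither~$r$ nor~$s$. Dividing by~$(\delta r)^\alpha$ and taking the supremum over~$r\geq s$, we get
\begin{equation}\label{Absorption}
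M_s[\sigma]\leq M_{\delta s}[\sigma]\leq\tfrac12M_s[\sigma]+C_1+C_1M_s[\tau].
\end{equation}

By~\eqref{Lebesgue}, there is~$\rho>0$ such that~$C_1\tau(B_t(x))\leq\frac14\sigma(B_t(x))$
for~$t\leq\rho$. For~$t>\rho$ we use the trivial bound~$\tau(B_t(x))\leq 2\|\mu\|$. Thus,
\begin{equation}
C_1M_s[\tau]\leq\tfrac14M_s[\sigma]+2C_1\rho^{-\alpha}\|\mu\|.
\end{equation}
Since~$M_s[\sigma]$ is finite, substituting this into~\eqref{Absorption}
yields~$M_s[\sigma]\leq 4C_1(1+2\rho^{-\alpha}\|\mu\|)$ for all~$s>0$.
\end{proof}

\section{Considerations on the Fourier side}\label{S3}

We will take a bump function concentrated in the $\delta$-neighborhood of~$L_a^\perp$ and realize
its high frequency part as~$\Real(G\cdot a)$. The low frequency part has size~$\delta^k$ and
becomes the error term in~\eqref{Bump}.

\begin{proof}[Proof of Theorem~\ref{TestFunction}]
Write~$\xi=\xi'+\xi''$ with~$\xi'\in L_a$ and~$\xi''\perp L_a$, and similarly~$y=y'+y''$.
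Let~$p(\xi)$ be the complex conjugate of~$\pi_{\Omega(\xi)^\perp}a$. This function is smooth away
from the origin and homogeneous of degree zero, and
\begin{equation}\label{PropertiesOfP}
p(\xi)\cdot v=0\ \hbox{ for }v\in\Omega(\xi);\qquad
p(\xi)\cdot a\geq 0,\ \hbox{ with equality if and only if }a\in\Omega(\xi).
\end{equation}
Indeed, $p(\xi)\cdot a=\dist^2(a,\Omega(\xi))$. The zeros of the real even function
\begin{equation}
q(\xi)=p(\xi)\cdot a+p(-\xi)\cdot a
\end{equation}
on the unit sphere form the compact set~$\Omega^{-1}(a)\cap(-\Omega^{-1}(a))$, which misses~$L_a$.
So there is~$C>0$ such that~$|\xi|\leq C|\xi''|$ whenever~$q(\xi)=0$.

Choose a Schwartz function~$\varphi\geq\chi_{B_1(0)}$ with~$\hat{\varphi}$ supported in some
ball~$B_R(0)$. For example, take a real~$g\in\Sw(\R^d)$ with~$g(0)=2$ and compactly
supported~$\hat{g}$, and put~$\varphi(y)=g^2(\varepsilon y)$ with small~$\varepsilon$. Choose also
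a real even function~$b\in C_0^\infty(\R^d)$ equal to~$1$ on~$B_{2CR}(0)$. None of these choices
depends on~$\delta$. Now put
\begin{equation}
F(y)=\varphi(\delta^{-1}y'+y''),\qquad\hbox{so that}\quad
F\geq\chi_{B_\delta(0)}\quad\hbox{and}\quad
\hat{F}(\xi)=\delta^k\hat{\varphi}(\delta\xi'+\xi'').
\end{equation}
On the support of~$(1-b)\hat{F}$ we have~$|\xi''|\leq R$ and~$|\xi|\geq 2CR$, so this compact set
contains neither the origin nor a zero of~$q$. Therefore, the formula
\begin{equation}\label{DefOfG}
\hat{G}=\frac{2(1-b)\hat{F}}{q}\,p
\end{equation}
(with~$\hat{G}=0$ outside that set) defines a Schwartz function~$G$. It
satisfies~\eqref{Annihilation} by~\eqref{PropertiesOfP}.

Since~$F$ is real, $\overline{\hat{F}(-\xi)}=\hat{F}(\xi)$. Since~$b$ and~$q$ are real and even
and~$p\cdot a$ is real, it follows that
\begin{equation}
\mathcal{F}\big[\Real(G\cdot a)\big](\xi)
=\tfrac12\Big(\hat{G}(\xi)\cdot a+\overline{\hat{G}(-\xi)\cdot a}\Big)
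=(1-b(\xi))\hat{F}(\xi).
\end{equation}
In other words,
\begin{equation}
\Real(G\cdot a)=F-\delta^k\mathcal{F}^{-1}[h_\delta],\qquad
h_\delta(\xi)=b(\xi)\,\hat{\varphi}(\delta\xi'+\xi'').
\end{equation}
The functions~$h_\delta$ are supported in~$\supp b$, and their derivatives of order at most~$k$
are bounded uniformly in~$\delta\in(0,1)$. Integration by parts
gives~$|\mathcal{F}^{-1}[h_\delta](y)|\leq C_0(1+|y|)^{-k}$ with~$C_0$ independent of~$\delta$.
This proves~\eqref{Bump}.
\end{proof}

The proof of Theorem~\ref{Main} is complete. It remains to treat charges of infinite variation.

\begin{proof}[Proof of Remark~\ref{Local}]
Let~$x$ be a Lebesgue point of~$\mu$, and let~$\psi\in C_0^\infty(\R^d)$ be non-negative and equal
to~$1$ near~$x$. It suffices to verify~\eqref{Cancellation} for the finite charge~$\psi\mu$: then
Theorem~\ref{Growth} bounds~$|\mu|(B_r(x))$ for small~$r$, and the covering argument of
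Section~\ref{S1} applies. Only~$r\leq 1$ matters, since~$G$ is bounded. As before,
write~$G_r(y)=G((x-y)/r)$.

In case 1), the function~\eqref{DefOfG} is supported away from the origin, so~\eqref{Zero} holds
in the sense of distributions. Thus~$\scalprod{\psi\mu}{G_r}=\scalprod{\mu}{(\psi-1)G_r}$. This
tends to zero faster than any power of~$r$, because every Schwartz seminorm of~$(\psi-1)G_r$ does.

In case 2), take~$p(\xi)=|\xi|^{-2N}A(\xi)^{T}\,\overline{A(\xi)a}$. This function is smooth,
homogeneous of degree zero, and satisfies~\eqref{PropertiesOfP}, so~\eqref{DefOfG} again yields a
function obeying~\eqref{Bump}. Moreover, $G=A(\partial)^{T}H$ for a Schwartz function~$H$.
With~$H_r(y)=H((x-y)/r)$, we obtain
\begin{equation}
\scalprod{\psi\mu}{G_r}=r^N\scalprod{A(\partial)[\psi\mu]}{H_r}.
\end{equation}
The distribution~$A(\partial)[\psi\mu]$ has compact support and vanishes near~$x$. So the right
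hand side tends to zero faster than any power of~$r$.
\end{proof}

\end{document}
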